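\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coroll}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks

\title{A short proof of well-posedness for an inviscid zero-Mach number system in endpoint Besov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\subsubsection*{Abstract}
{\small
Fanelli and Liao proved that the inviscid zero-Mach number system is locally well-posed for finite-energy data in any space $B^s_{\infty,r}(\R^d)$ embedded in the Lipschitz class. We give a short proof of their theorem, valid for all admissible $(s,r)$ at once, including $B^1_{\infty,1}$ and the H\"older spaces. The parabolic and transport estimates come from one identity along characteristics. An elementary commutator bound controls both the errors in this identity and the pressure. The solution is then the fixed point of a contraction in $C([0,T];L^2)$.
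}

\medbreak
\noindent\textbf{Keywords.} {\small Zero-Mach number system; endpoint Besov spaces; local well-posedness; maximal regularity; commutators.}

\medbreak
\noindent\textbf{Mathematics Subject Classification (2020).} {\small Primary: 35Q35. Secondary: 35B65, 76N10.}

\section{Introduction}

This paper concerns the Cauchy problem for the \emph{inviscid zero-Mach number system}
\begin{equation}\label{eq:orig}
\left\{\begin{aligned}
&\pa_t\rho+\dv(\rho v)=0,\\
&\pa_t(\rho v)+\dv(\rho v\otimes v)+\nabla\Pi=0,\\
&\dv(v+\kappa\rho^{-1}\nabla\rho)=0
\end{aligned}\right.
\end{equation}
on $[0,T]\times\R^d$, $d\ge2$. The unknowns are the density $\rho>0$, the velocity $v$ and the pressure $\Pi$, and $\kappa$ is a given smooth positive function of $\rho$. The equations govern a heat-conducting gas in the low Mach number limit \cite{A}. They also model two incompressible fluids which diffuse into each other.

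\medbreak
For $\kappa\equiv0$ one finds the density-dependent Euler equations. Their theory in Besov spaces is due to Danchin \cite{D} and, for Lebesgue exponent $p=\infty$, to Danchin and Fanelli \cite{DF}. The viscous counterpart of \eqref{eq:orig} was solved in critical spaces by Danchin and Liao \cite{DL}. For \eqref{eq:orig} itself, classical solutions in bounded domains go back to Beir\~ao da Veiga, Serapioni and Valli \cite{BSV}. Fanelli and Liao obtained local well-posedness in $B^s_{p,r}$ for $2\le p\le4$ in \cite{FL1}, and then in $B^s_{\infty,r}\cap L^2$ in \cite{FL2}.

We adopt the unknowns of \cite{DL,FL1,FL2}. Put
$$
a(\rho)=\int_1^\rho\kappa(y)\,dy,\quad b(\rho)=-\int_1^\rho\frac{\kappa(y)}{y}\,dy,\quad
\lambda=\frac1\rho,\quad u=v-\nabla b,\quad \pi=\Pi-\pa_ta .
$$
With the convention $\dv(v\otimes w)=\sum_k\pa_k(v^kw)$, System \eqref{eq:orig} takes the form
\begin{equation}\label{eq:sys}
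\left\{\begin{aligned}
&\pa_t\rho+u\cdot\nabla\rho-\dv(\kappa\nabla\rho)=0,\\
&\pa_tu+v\cdot\nabla u+\lambda\nabla\pi=\lambda\dv(v\otimes\nabla a),\qquad v=u+\nabla b,\\
&\dv u=0.
\end{aligned}\right.
\end{equation}

\medbreak
Our purpose is to simplify the proof of the main theorem of \cite{FL2}, namely Theorem \ref{th:main} below. The equation for $u$ has no smoothing effect and its source contains $\nabla^2\rho$. One must therefore gain two full derivatives on $\rho$, for a variable diffusion coefficient and in spaces built on $L^\infty$. In \cite{FL2} this is achieved by a partition of unity in space, a gluing argument in H\"older spaces, and a second localization in frequency. The nonlinear argument splits the density into a free heat flow and a small remainder, and obtains convergence from a recurrence on several consecutive iterates. It is written out for $r=1$; for other values of $r$ the reader is referred to the refined estimates of \cite{FL1}.

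The present proof rests on three points.
\begin{itemize}
\item On $e^{\mu\Delta}\Delta_jf$ the Laplacian acts as $\pa_\mu$. Up to commutators, a parabolic equation is thus a transport equation in $(\mu,x)$, and integration along its characteristics gives the gain of two derivatives. No localization in space is needed, and the case $\kappa\equiv0$ gives the estimate for the velocity.
\item A single commutator bound, Lemma \ref{l:comm}, controls these errors, the pressure, and the quadratic terms at the endpoint $s=1$. Its proof cuts one factor into low and high frequencies.
\item We use $\theta=a(\rho)$ as unknown and update it before the velocity. Every forcing term is then either bounded by the data or carries a factor $\sqrt T$, and the resulting map is a contraction for the $L^2$ norm. No splitting of the density is required.
\end{itemize}

Several ingredients are borrowed. Freezing the coefficients at the very point where a dyadic block is evaluated is the method by which Hao, Wu and Zhang \cite[Section 3]{HWZ} prove Schauder estimates. See \cite{CMP} for freezing along a flow, and \cite{CHN} for a related method applied to quasilinear equations. Proposition \ref{p:lin} is an $L^1$-in-time version of this idea. Lemma \ref{l:comm} is a variant of the commutator estimates of \cite[Section 2.10]{BCD}, and $\theta$ is the classical Kirchhoff variable. The control of the low frequencies of the pressure by the energy comes from \cite{D,DF,FL2}. Dropping the divergence constraint and recovering it afterwards is customary for the Euler equations \cite[Chapter 7]{BCD}. Contracting in a weak norm on a ball of a strong norm is the scheme of Kato \cite{K}. We use no estimate from \cite{FL1,FL2}: only textbook facts are quoted, and they are stated where they are needed.

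\medbreak
Section \ref{s:result} states the theorem, and Section \ref{s:tools} contains the notation and the commutator bound. The linear problems are solved in Section \ref{s:linear} and the nonlinear one in Section \ref{s:proof}.

\section{Main result}\label{s:result}

Throughout the paper we fix $d\ge2$ and $(s,r)\in\R\times[1,\infty]$ with
\begin{equation}\label{eq:index}
s>1\qquad\text{or}\qquad s=r=1 .
\end{equation}
We abbreviate $L^q(0,T;E)$ to $L^q_T(E)$ and $C([0,T];E)$ to $C_T(E)$. The spaces $\widetilde L^q_T$ and $\widetilde C_T$ are recalled in Section \ref{s:tools}.

\begin{thm}[{Fanelli--Liao \cite[Theorem 2.1]{FL2}}]\label{th:main}
Assume that
$$
\rho_0-1,\ u_0\in B^s_{\infty,r}\cap L^2,\qquad 0<\rho_*\le\rho_0\le\rho^*,\qquad \dv u_0=0 .
$$
Then, for some $T>0$, System \eqref{eq:sys} has exactly one solution $(\rho,u,\nabla\pi)$ with data $(\rho_0,u_0)$ such that
\begin{equation}\label{eq:class}
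\left\{\begin{aligned}
&\rho-1\in\widetilde C_T(B^s_{\infty,r})\cap\widetilde L^1_T(B^{s+2}_{\infty,r})\cap C_T(L^2),\\
&\nabla\rho\in L^2_T(L^2),\qquad \rho_*\le\rho\le\rho^*,\\
&u\in\widetilde C_T(B^s_{\infty,r})\cap C_T(L^2),\\
&\nabla\pi\in\widetilde L^1_T(B^s_{\infty,r})\cap L^1_T(L^2).
\end{aligned}\right.
\end{equation}
When $r=\infty$, continuity with values in $B^s_{\infty,r}$ refers to the weak-$*$ topology.
\end{thm}

\begin{rem}
The time $T$ found below depends only on $d,s,r,\kappa,\rho_*,\rho^*$ and the norms of the data. The paper \cite{FL2} also contains a refined lower bound for the lifespan when $d=2$. That is a separate theorem, and it is not considered here.
\end{rem}

We may and do assume $T\le1$. The letter $C$ denotes constants depending only on $d,s,r$, and subscripts indicate further dependence. \emph{No constant depends on $T$.}

\section{Tools from Fourier analysis}\label{s:tools}

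Let $\chi$ be a smooth radial function, supported in $\{|\xi|\le4/3\}$ and equal to $1$ on $\{|\xi|\le3/4\}$. Set $S_j=\chi(2^{-j}D)$ for $j\ge0$, $S_j=0$ for $j<0$, and $\Delta_j=S_{j+1}-S_j$. For $j\ge0$, the symbol of $\Delta_j$ is supported in $\{\frac34 2^j\le|\xi|\le\frac83 2^j\}$. The norm of the Chemin--Lerner space $\widetilde L^q_T(B^\sigma_{\infty,r})$ is
$$
\|f\|_{q,\sigma}:=\Bigl\|\bigl(2^{j\sigma}\|\Delta_jf\|_{L^q_T(L^\infty)}\bigr)_{j\ge-1}\Bigr\|_{\ell^r}.
$$
Omitting the time variable gives the norm of $B^\sigma_{\infty,r}$, and $\widetilde C_T=\widetilde L^\infty_T\cap C_T$. These norms are lower semicontinuous under convergence in $\mathcal S'$ (the Fatou property).

Bernstein's inequalities give $\|\nabla f\|_{q,\sigma-1}\le C\|f\|_{q,\sigma}$ and $\|\Delta_jf\|_{L^\infty}\le C2^{jd/2}\|f\|_{L^2}$. Moreover,
\begin{gather}
\|f\|_{L^q_T(L^\infty)}\le C\|f\|_{q,s-1},\qquad \|f\|_{2,s+1}^2\le\|f\|_{\infty,s}\|f\|_{1,s+2},\label{eq:emb}\\
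\|f\|_{1,s-1}\le\varepsilon\|f\|_{1,s}+C_\varepsilon\|f\|_{L^1_T(L^2)}\qquad(\varepsilon>0).\label{eq:interp}
\end{gather}
The first inequality follows from \eqref{eq:index} and the second from H\"older's inequality. For the third, use Bernstein's inequality on the blocks with $2^j\le1/\varepsilon$.

We quote the usual product and composition rules \cite[Corollary 2.86, Theorem 2.87 and Section 2.6.3]{BCD}.

\begin{prop}\label{p:prod}
Let $\sigma>0$, $p,q\in[1,\infty]$, and let $p',q'$ be the conjugate exponents. Then
$$
\|fg\|_{1,\sigma}\le C_\sigma\bigl(\|f\|_{L^p_T(L^\infty)}\|g\|_{p',\sigma}+\|f\|_{q,\sigma}\|g\|_{L^{q'}_T(L^\infty)}\bigr).
$$
If $f$ takes values in a compact interval $J\ni0$, and $F$ is smooth near $J$ with $F(0)=0$, then $\|F(f)\|_{q,\sigma}\le C_{F,J,\sigma}\|f\|_{q,\sigma}$.
\end{prop}

We shall work in the Banach spaces $Y_q$ and $X$ with norms
$$
\|f\|_{Y_q}:=\|f\|_{q,s}+\|f\|_{L^q_T(L^2)},\qquad
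\|f\|_X:=\|f\|_{Y_\infty}+\|f\|_{1,s+2}+\|\nabla f\|_{L^2_T(L^2)} .
$$
The composition rule clearly holds in them too. The facts above also give
\begin{equation}\label{eq:Y}
\begin{gathered}
\|f\|_{Y_2}\le\sqrt T\|f\|_{Y_\infty},\qquad \|fg\|_{Y_1}\le C\|f\|_{q,s}\|g\|_{Y_{q'}},\\
\|\nabla f\|_{L^\infty_T(L^\infty)}+\|\nabla f\|_{Y_2}+\|\nabla^2f\|_{L^2_T(L^\infty)}\le C\|f\|_X .
\end{gathered}
\end{equation}
In the norm of $Y_q$, the block $j=-1$ is controlled by the $L^2$ part.

Let $\cQ=\nabla\Delta^{-1}\dv$ and $\cP=\mathrm{Id}-\cQ$ be the orthogonal projectors of $L^2$ onto gradients and onto divergence-free fields.

\begin{defin}
A \emph{$j$-block of size $m$} is an operator $\Lambda g=\Gamma*g$, where $\Gamma$ is a scalar or matrix Schwartz kernel, $\widehat\Gamma$ vanishes outside the support of the symbol of $\Delta_j$, and $\int(1+2^j|y|)\,|\Gamma(y)|\,dy\le m$.
\end{defin}

By scaling, $\Delta_j\cP$ and $\Delta_j\cQ$ are $j$-blocks of size $C$ for $j\ge0$. Furthermore,
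\begin{equation}\label{eq:heat}
e^{\mu\Delta}\Delta_j\ \text{ is a $j$-block of size }\ Ce^{-4^j\mu/2}\qquad(j\ge-1,\ 0\le\mu\le1).
\end{equation}
Indeed, for $j\ge0$ the rescaled symbol $(\chi(\xi/2)-\chi(\xi))e^{-4^j\mu|\xi|^2}$ is supported in a fixed annulus where $|\xi|^2\ge9/16$, so each of its derivatives is $O(e^{-4^j\mu/2})$. For $j=-1$, the symbols $\chi(\xi)e^{-\mu|\xi|^2}$ form a bounded subset of $C_c^\infty$.

We write $[\Lambda,f]g=\Lambda(fg)-f\Lambda g$, and
$$
n_j(g):=\sum_{|i-j|\le2}\|\Delta_ig\|_{L^\infty},\qquad
R_j(f,g):=2^{-j}\|\nabla f\|_{L^\infty}\,n_j(g)+\|g\|_{L^\infty}\sum_{i\ge j-2}\|\Delta_if\|_{L^\infty}.
$$

\begin{lemma}\label{l:comm}
Let $\Lambda$ be a $j$-block of size $m$, let $f\in W^{1,\infty}$ be scalar and let $g\in L^\infty$. Then
\begin{equation}\label{eq:comm}
\|\Lambda g\|_{L^\infty}\le m\,n_j(g),\qquad \|[\Lambda,f]g\|_{L^\infty}\le Cm\,R_j(f,g).
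\end{equation}
For time-dependent functions and $q\in[1,\infty]$,
\begin{equation}\label{eq:sum}
\Bigl\|\bigl(2^{js}\|R_j(f,g)\|_{L^1(0,T)}\bigr)_{j\ge-1}\Bigr\|_{\ell^r}\le C\|f\|_{q,s}\|g\|_{q',s-1}.
\end{equation}
\end{lemma}

\begin{proof}
Put $f^\flat=S_{j-2}f$ and $\tilde g=(S_{j+3}-S_{j-2})g$, so that $\|\tilde g\|_{L^\infty}\le n_j(g)$. The first bound holds because $\Lambda g=\Lambda\tilde g$.

If $j\le1$, then $f^\flat=0$. Otherwise the spectrum of $f^\flat(g-\tilde g)$ avoids $\{\frac23 2^j<|\xi|<5\cdot2^j\}$. In both cases
$$
[\Lambda,f^\flat]g(x)=[\Lambda,f^\flat]\tilde g(x)=\int\Gamma(y)\bigl(f^\flat(x-y)-f^\flat(x)\bigr)\tilde g(x-y)\,dy,
$$
which is bounded by $Cm2^{-j}\|\nabla f\|_{L^\infty}n_j(g)$. The rest needs no cancellation:
$$
\|[\Lambda,f-f^\flat]g\|_{L^\infty}\le2m\|f-f^\flat\|_{L^\infty}\|g\|_{L^\infty}\le 2m\|g\|_{L^\infty}\sum_{i\ge j-2}\|\Delta_if\|_{L^\infty}.
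$$
This proves \eqref{eq:comm}. By H\"older's inequality in time and Young's inequality for sequences (as $s>0$), the left side of \eqref{eq:sum} is at most
$$
C\|\nabla f\|_{L^q_T(L^\infty)}\|g\|_{q',s-1}+C\|g\|_{L^{q'}_T(L^\infty)}\|f\|_{q,s}.
$$
We conclude by \eqref{eq:emb}.
\end{proof}

In particular, $\cP$ and $\cQ$ are bounded on $Y_1$. They gain a derivative on a factor which they annihilate:

\begin{coroll}\label{c:null}
Let $f$ be scalar and $g$ a vector field. Suppose that $g$ is a gradient and $\cR=\cP$, or that $\dv g=0$ and $\cR=\cQ$. Then
$$
\|\cR(fg)\|_{Y_1}\le C\|f\|_{Y_2}\|g\|_{2,s-1}.
$$
\end{coroll}

\begin{proof}
The $L^1_T(L^2)$ norm is at most $\|f\|_{L^2_T(L^2)}\|g\|_{L^2_T(L^\infty)}$. For $j\ge0$ we have $\Delta_j\cR(fg)=[\Delta_j\cR,f]g$, and Lemma \ref{l:comm} applies.
\end{proof}

\section{Linear estimates in endpoint Besov spaces}\label{s:linear}

\subsection{Parabolic and transport equations}

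In this subsection $v$ and $\kappa$ are given functions of $(t,x)$, with no condition on $\dv v$, and
$$
\cL:=\pa_t+v\cdot\nabla-\kappa\Delta,\qquad \|v\|_{Y_2}+\|\kappa\|_{\infty,s}\le N .
$$
We treat two cases together.
\begin{itemize}
\item[(P)] $\kappa\ge\nu$ for a constant $\nu>0$, and $\kappa$ is a constant plus a function in $L^2_T(L^2)$. We set $Z=X$.
\item[(T)] $\kappa\equiv0$. We set $\nu=0$ and $Z=Y_\infty$, and all terms containing $\kappa$ are omitted.
\end{itemize}
We assume $T\le T_0$, where $T_0=T_0(d,s,r,\nu,N)>0$ is small. We first record the energy estimates.

\begin{lemma}\label{l:energy}
Let $f\in Z\cap C_T(L^2)$. If $\cL f\in L^1_T(L^2)$, then
\begin{equation}\label{eq:L2}
\|f\|_{L^\infty_T(L^2)}+\sqrt\nu\,\|\nabla f\|_{L^2_T(L^2)}\le C\bigl(\|f(0)\|_{L^2}+\|\cL f\|_{L^1_T(L^2)}\bigr).
\end{equation}
In case {\rm(P)}, if $f(0)=0$ and $\pa_tf-\kappa\Delta f\in L^2_T(L^2)$, then
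\begin{equation}\label{eq:H2}
\nu\|\nabla^2f\|_{L^2_T(L^2)}\le\|\pa_tf-\kappa\Delta f\|_{L^2_T(L^2)} .
\end{equation}
\end{lemma}

\begin{proof}
As $\nabla f$ is bounded, $v\cdot\nabla f\in L^2_T(L^2)$. In case (P) we also have $f\in L^2_T(H^1)$ and $\kappa\Delta f\in L^2_T(H^{-1})$. So we may test $\cL f$ against $f$, which gives
$$
\frac d{dt}\|f\|_{L^2}^2+\nu\|\nabla f\|_{L^2}^2\le\bigl(\|\dv v\|_{L^\infty}+\nu^{-1}\|\nabla\kappa\|_{L^\infty}^2\bigr)\|f\|_{L^2}^2+2\|\cL f\|_{L^2}\|f\|_{L^2}.
$$
For small $T_0$ the bracket has time integral at most $1$, and Gronwall's lemma yields \eqref{eq:L2}.

Next let $f_R=\chi(x/R)f$. Since $\nabla^2f\in L^2_T(L^\infty)$, we have $f_R\in L^2_T(H^2)$ and $\pa_tf_R\in L^2_T(L^2)$. Testing $\pa_tf_R-\kappa\Delta f_R$ against $-\Delta f_R$ gives \eqref{eq:H2} for $f_R$. As $f\in L^2_T(H^1)$, the commutator $[\Delta,\chi(\cdot/R)]f$ tends to $0$ in $L^2_T(L^2)$ when $R\to\infty$. Hence \eqref{eq:H2} holds for $f$.
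\end{proof}

The following proposition is the central estimate. Its constant does not depend on $N$.

\begin{prop}\label{p:lin}
For $f_0\in B^s_{\infty,r}\cap L^2$ and $g\in Y_1$, the problem $\cL f=g$, $f(0)=f_0$ has a unique solution $f\in Z\cap C_T(L^2)$, and
\begin{equation}\label{eq:lin}
\|f\|_Z\le C_\nu\bigl(\|f_0\|_{B^s_{\infty,r}\cap L^2}+\|g\|_{Y_1}\bigr).
\end{equation}
If $g=0$, then $\inf f_0\le f\le\sup f_0$.
\end{prop}

\begin{proof}
Uniqueness follows from \eqref{eq:L2}.

\smallbreak\noindent\emph{Step 1: smooth data.}
Suppose that $v,\kappa$ are smooth and bounded with all their derivatives, that $f_0\in H^\infty=\bigcap_kH^k$, and that $g\in C^\infty([0,T];H^\infty)$. It is classical that there is then a solution $f\in C^\infty([0,T];H^\infty)$ and that it obeys the maximum principle. (Use characteristics in case (T), and the $L^2$ theory of parabolic equations \cite{Kr} in case (P).) All the norms below are finite for this solution.

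Fix $(t,x)$ and $j\ge-1$. For $0\le\tau\le t$, define
$$
\gamma'(\tau)=v(\tau,\gamma(\tau)),\quad\gamma(t)=x,\qquad
\mu(\tau)=\int_\tau^t\kappa(\tau',\gamma(\tau'))\,d\tau',\qquad
\Lambda_\tau=e^{\mu(\tau)\Delta}\Delta_j .
$$
For small $T_0$ we have $\nu(t-\tau)\le\mu(\tau)\le1$. By \eqref{eq:heat}, $\Lambda_\tau$ is a $j$-block of size $Ce^{-\nu4^j(t-\tau)/2}$. The chain rule gives
$$
\frac d{d\tau}\Bigl((\Lambda_\tau f)(\tau,\gamma(\tau))\Bigr)
=\bigl(\Lambda_\tau\pa_tf+v\cdot\Lambda_\tau\nabla f-\kappa\Lambda_\tau\Delta f\bigr)(\tau,\gamma(\tau)).
$$
Inserting the equation and integrating, we find
\begin{equation}\label{eq:key}
\Delta_jf(t,x)=(\Lambda_0f_0)(\gamma(0))+\int_0^t\Bigl(\Lambda_\tau g-\sum_k[\Lambda_\tau,v^k]\pa_kf+[\Lambda_\tau,\kappa]\Delta f\Bigr)(\tau,\gamma(\tau))\,d\tau .
\end{equation}
By \eqref{eq:comm}, therefore,
\begin{multline*}
\|\Delta_jf(t)\|_{L^\infty}\le Ce^{-\nu4^jt/2}\,n_j(f_0)\\
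+C\int_0^te^{-\nu4^j(t-\tau)/2}\bigl(n_j(g)+R_j(v,\nabla f)+R_j(\kappa,\Delta f)\bigr)\,d\tau .
\end{multline*}
Take the $L^\infty$ norm in time, and add $\nu4^j$ times the $L^1$ norm. Then multiply by $2^{js}$, take the $\ell^r$ norm and use \eqref{eq:sum}. This yields
$$
I:=\|f\|_{\infty,s}+\nu\|f\|_{1,s+2}\le C\bigl(\|f_0\|_{B^s_{\infty,r}}+\|g\|_{1,s}+\|v\|_{2,s}\|f\|_{2,s}+\|\kappa\|_{2,s}\|f\|_{2,s+1}\bigr).
$$
By \eqref{eq:emb} and $\|\cdot\|_{2,s}\le\sqrt T\|\cdot\|_{\infty,s}$, the last two terms are at most $C_\nu N\sqrt T\,I$. They are absorbed for small $T_0$. Adding \eqref{eq:L2} gives \eqref{eq:lin}.

\smallbreak\noindent\emph{Step 2: general data.}
Extend $v,\kappa,g$ to even $2T$-periodic functions of $t$. Mollify them in $(t,x)$ with nonnegative kernels which are even in $t$, and mollify $f_0$ in $x$. This increases none of the norms involved, and it preserves pointwise bounds. The solutions $f_n$ of the mollified problems thus satisfy \eqref{eq:lin} uniformly. In particular $\nabla f_n$, and in case (P) also $\Delta f_n$, is bounded in $L^2_T(L^\infty)$. Since $v_n-v$ and $\kappa_n-\kappa$ tend to $0$ in $L^2_T(L^2)$,
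$$
\cL f_n=g_n+(v-v_n)\cdot\nabla f_n-(\kappa-\kappa_n)\Delta f_n\longrightarrow g\quad\text{in }L^1_T(L^2).
$$
By \eqref{eq:L2}, $(f_n)$ converges in $C_T(L^2)$, and in case (P) also in $L^2_T(H^1)$. The limit solves the problem. It inherits the maximum principle and, by the Fatou property, the bound \eqref{eq:lin}.
\end{proof}

\subsection{The equation for the pressure}

Finding the pressure will amount to recovering a field $G$ from the curl of $G$ and the divergence of $\lambda G$.

\begin{prop}\label{p:ell}
Let $N\ge1$, and let $\lambda(t,x)$ satisfy $\lambda\ge1/N$ and $\|\lambda\|_{\infty,s}\le N$. Then
$$
\cA_\lambda G:=\cP G+\cQ(\lambda G)
$$
defines an isomorphism of the space of vector fields in $Y_1$, and
\begin{equation}\label{eq:ell}
\|G\|_{L^1_T(L^2)}\le C_N\|\cA_\lambda G\|_{L^1_T(L^2)},\qquad \|G\|_{Y_1}\le C_N\|\cA_\lambda G\|_{Y_1}.
\end{equation}
\end{prop}

\begin{proof}
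The operator is bounded by \eqref{eq:Y}. Let $G\in Y_1$ and $F=\cA_\lambda G$, so that $\cP G=\cP F$ and $\cQ(\lambda G)=\cQ F$. At almost every time,
$$
\int\lambda|G|^2\,dx=\int\lambda G\cdot\cP F\,dx+\int\cQ F\cdot G\,dx\le C_N\|F\|_{L^2}\|G\|_{L^2},
$$
which gives the first estimate. For $j\ge0$,
$$
\lambda\,\Delta_jG=\lambda\,\Delta_j\cP F+\Delta_j\cQ F-[\Delta_j\cQ,\lambda]G .
$$
Hence $\|G\|_{Y_1}\le C_N(\|F\|_{Y_1}+\|G\|_{1,s-1})$ by Lemma \ref{l:comm}. The second estimate follows from \eqref{eq:interp} and the first one.

The functions $1-\tau+\tau\lambda$, $0\le\tau\le1$, satisfy the same hypotheses as $\lambda$. So the operators $(1-\tau)\,\mathrm{Id}+\tau\cA_\lambda$ are uniformly bounded below on $Y_1$. By the method of continuity \cite[Theorem 5.2]{GT}, one endpoint of such a segment of operators is onto if and only if the other is. Thus $\cA_\lambda$ is onto.
\end{proof}

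\section{Proof of the main result}\label{s:proof}

We take $\theta=a(\rho)$ as unknown. It ranges in $J=[a(\rho_*),a(\rho^*)]$, and $0\in J$ because $\rho_0-1\in L^2$. Since $a'=\kappa>0$, we may regard $\rho,\kappa,\lambda,b$ as smooth functions of $\theta$. We put $\nu=\min_J\kappa$. By the composition rule, $\theta_0=a(\rho_0)$ lies in $B^s_{\infty,r}\cap L^2$, and $\rho-1\in X\cap C_T(L^2)$ if and only if $\theta\in X\cap C_T(L^2)$. Multiplying the density equation by $\kappa$, we see that in this class \eqref{eq:sys} is equivalent to
\begin{equation}\label{eq:theta}
\pa_t\theta+u\cdot\nabla\theta-\kappa(\theta)\Delta\theta=0,\qquad
\pa_tu+v\cdot\nabla u=\lambda(\theta)(H-\nabla\pi),\qquad \dv u=0,
\end{equation}
where $v=v(\theta,u)$ and $H=H(\theta,u)$ are given by
$$
v(\theta,u):=u+\nabla b(\theta),\qquad
H(\theta,u):=\sum_ku^k\,\nabla\pa_k\theta+\dv\bigl(\nabla b(\theta)\otimes\nabla\theta\bigr).
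$$

The constraint $\dv u=0$ will be recovered only at the end. To this end we introduce, with $(e_k)$ the canonical basis,
$$
W(v,u):=v\cdot\nabla u-v\dv u=\sum_kv^k(\pa_ku-e_k\dv u).
$$
Each field $\pa_ku-e_k\dv u$ is divergence-free. For Lipschitz fields, therefore,
\begin{equation}\label{eq:sym}
\dv W(v,u)=\sum_{i,k}\pa_iv^k\pa_ku^i-\dv v\,\dv u=\dv W(u,v).
\end{equation}

Given $(\theta,u)$, we define $\Phi(\theta,u)=(\bar\theta,\bar u)$ by solving, in this order, three linear problems:
\begin{align}
&\pa_t\bar\theta+u\cdot\nabla\bar\theta-\kappa(\theta)\Delta\bar\theta=0,\qquad\bar\theta(0)=\theta_0,\label{eq:S1}\\
&\cA_\lambda G=\cP H+\cQ W(v,u),\label{eq:S2}\\
&\pa_t\bar u+v\cdot\nabla\bar u=\lambda G,\qquad\bar u(0)=u_0.\label{eq:S3}
\end{align}
Here $\lambda=\lambda(\bar\theta)$, $v=v(\bar\theta,u)$ and $H=H(\bar\theta,u)$ are computed from the \emph{new} function $\bar\theta$. The field $G$ stands for $H-\nabla\pi$. We let $\Phi$ act on
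$$
\cB:=\bigl\{(\theta,u)\in C_T(L^2):\ \theta\text{ is $J$-valued},\ \|\theta\|_{Y_\infty}\le A,\ \|u\|_{Y_\infty}\le M\bigr\}.
$$
This set contains $0$ and is closed in $C_T(L^2)$ by the Fatou property.

From now on all constants may depend on $\rho_*,\rho^*$ and the function $\kappa$. We write $C_A$ for constants which depend on $A$ \emph{but not on $M$}, and $K$ for constants which may depend on both. We shall choose $A$, then $M$, then $T$.

\subsubsection*{Step 1: $\Phi$ maps $\cB$ into itself}

Let $(\theta,u)\in\cB$. Equation \eqref{eq:S1} falls under case (P) with $N\le K$. If $T$ is small in terms of $A$ and $M$, Proposition \ref{p:lin} gives a $J$-valued solution $\bar\theta\in C_T(L^2)$ with
$$
\|\bar\theta\|_X\le C_\nu\|\theta_0\|_{B^s_{\infty,r}\cap L^2}=:A .
$$
This fixes $A$. Writing $b=b(\bar\theta)$, we deduce $\|b\|_X+\|\lambda\|_{\infty,s}\le C_A$ and $\|v\|_{Y_2}\le K$.

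The part of $H$ which does not contain $u$ is bounded in terms of $A$ alone. Indeed, Proposition \ref{p:prod} and \eqref{eq:Y} give
\begin{align*}
\|\dv(\nabla b\otimes\nabla\bar\theta)\|_{1,s}
&\le C\|\nabla b\|_{L^\infty_T(L^\infty)}\|\bar\theta\|_{1,s+2}+C\|b\|_{1,s+2}\|\nabla\bar\theta\|_{L^\infty_T(L^\infty)}\le C_A,\\
\|\dv(\nabla b\otimes\nabla\bar\theta)\|_{L^1_T(L^2)}
&\le C\|(\nabla^2b,\nabla^2\bar\theta)\|_{L^2_T(L^\infty)}\|(\nabla b,\nabla\bar\theta)\|_{L^2_T(L^2)}\le C_A .
\end{align*}
The terms of \eqref{eq:S2} which do contain $u$ are small, by Corollary \ref{c:null}:
$$
\Bigl\|\cP\sum_ku^k\nabla\pa_k\bar\theta\Bigr\|_{Y_1}+\|\cQ W(v,u)\|_{Y_1}
\le C\|u\|_{Y_2}\bigl(\|\nabla\bar\theta\|_{Y_2}+\|v\|_{Y_2}\bigr)\le K\sqrt T .
$$
By Proposition \ref{p:ell}, with $N\le C_A$, Equation \eqref{eq:S2} has a unique solution $G\in Y_1$, and
$$
\|G\|_{Y_1}+\|\lambda G\|_{Y_1}\le C_A+K\sqrt T .
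$$
Finally we solve \eqref{eq:S3} componentwise by Proposition \ref{p:lin}, in case (T) with $N\le K$. We obtain $\bar u\in C_T(L^2)$ with
$$
\|\bar u\|_{Y_\infty}\le C\|u_0\|_{B^s_{\infty,r}\cap L^2}+C_A+K\sqrt T .
$$
With these constants, set $M:=C\|u_0\|_{B^s_{\infty,r}\cap L^2}+C_A+1$. Then $\Phi(\cB)\subset\cB$ for all small $T$.

\subsubsection*{Step 2: $\Phi$ is a contraction}

Consider two sets of functions, indexed by $i=1,2$, which satisfy \eqref{eq:S1}--\eqref{eq:S3}. We use only that
\begin{equation}\label{eq:bounds}
(\theta_i,u_i),\ (\bar\theta_i,\bar u_i)\in\cB,\qquad\|\bar\theta_i\|_X\le A,\qquad\|G_i\|_{Y_1}\le K,
\end{equation}
and that $T$ is small in terms of these bounds. The particular values of $A$ and $M$ play no role. Write $\delta f=f_1-f_2$ and
$$
z=\delta\bar\theta,\qquad D=\|\delta\theta\|_{L^\infty_T(L^2)}+\|\delta u\|_{L^\infty_T(L^2)}.
$$

\emph{The density.} We have $z(0)=0$ and
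$$
\pa_tz+u_1\cdot\nabla z-\kappa(\theta_1)\Delta z=\bigl(\kappa(\theta_1)-\kappa(\theta_2)\bigr)\Delta\bar\theta_2-\delta u\cdot\nabla\bar\theta_2 .
$$
By \eqref{eq:Y}, the right side has norm at most $KD$ in $L^2_T(L^2)$, hence at most $K\sqrt T D$ in $L^1_T(L^2)$. We apply \eqref{eq:L2}, and then \eqref{eq:H2}, using that $u_1$ is bounded:
\begin{equation}\label{eq:z}
\|z\|_{L^\infty_T(L^2)}+\|\nabla z\|_{L^2_T(L^2)}\le K\sqrt T D,\qquad\|\nabla^2z\|_{L^2_T(L^2)}\le KD .
\end{equation}
In particular, $\eta:=|z|+|\nabla z|+|\delta u|$ satisfies $\|\eta\|_{L^2_T(L^2)}\le K\sqrt T D$.

\emph{The force.} The field $v$ is a smooth function of the bounded quantities $(\bar\theta,\nabla\bar\theta,u)$. The field $H$ is affine in $\nabla^2\bar\theta$, with coefficients which are smooth functions of the same quantities. So we have the pointwise bounds
$$
|\delta\lambda|\le K|z|,\qquad|\delta v|\le K\eta,\qquad|\delta H|\le K|\nabla^2z|+K(1+|\nabla^2\bar\theta_2|)\,\eta .
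$$
By \eqref{eq:sym}, $\cQ W(v_1,\delta u)=\cQ W(\delta u,v_1)$. Subtracting the two equations \eqref{eq:S2} thus gives
$$
\cA_{\lambda_1}\delta G=\cP\,\delta H+\cQ\bigl(W(\delta u,v_1)+W(\delta v,u_2)-\delta\lambda\,G_2\bigr),
$$
where no derivative falls on $\delta u$ or $\delta v$. The functions $\nabla^2\bar\theta_2$, $\nabla v_1$ and $\nabla u_2$ are bounded by $K$ in $L^2_T(L^\infty)$, and $G_2$ is bounded by $K$ in $L^1_T(L^\infty)$. The first estimate in \eqref{eq:ell} yields
$$
\|\delta G\|_{L^1_T(L^2)}\le K\bigl(\sqrt T\|\nabla^2z\|_{L^2_T(L^2)}+\|\eta\|_{L^2_T(L^2)}+\|z\|_{L^\infty_T(L^2)}\bigr)\le K\sqrt T D .
$$

\emph{The velocity.} We have $\delta\bar u(0)=0$ and
$$
\pa_t\delta\bar u+v_1\cdot\nabla\delta\bar u=\lambda_1\delta G+\delta\lambda\,G_2-\delta v\cdot\nabla\bar u_2 .
$$
By the preceding bounds, the right side has norm at most $K\sqrt T D$ in $L^1_T(L^2)$. From \eqref{eq:L2} and \eqref{eq:z} we conclude that
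\begin{equation}\label{eq:contr}
\|\delta\bar\theta\|_{L^\infty_T(L^2)}+\|\delta\bar u\|_{L^\infty_T(L^2)}\le K\sqrt T D\le D/2
\end{equation}
for small $T$.

\subsubsection*{Step 3: existence and uniqueness}

By Banach's theorem, $\Phi$ has a fixed point $(\theta,u)\in\cB$, and $\theta=\bar\theta\in X$. Equation \eqref{eq:S2} says exactly that
\begin{equation}\label{eq:split}
\cP(H-G)=0\qquad\text{and}\qquad\dv(\lambda G)=\dv W(v,u).
\end{equation}
By the first identity, $H-G$ is a gradient, which we call $\nabla\pi$. It belongs to $Y_1$, by Step 1 and the bound $\|u^k\nabla\pa_k\theta\|_{Y_1}\le C\|\theta\|_{1,s+2}\|u\|_{Y_\infty}$ from \eqref{eq:Y}.

By the second identity and \eqref{eq:S3}, the bounded function $w=\dv u$ satisfies
$$
\pa_tw+\dv(vw)=0,\qquad w(0)=0 .
$$
The field $v$ is bounded and lies in $L^2_T(W^{1,\infty})$. Given any test function at time $t$, transporting it by the flow of $v$ produces a compactly supported Lipschitz function $\phi$ with $\pa_t\phi+v\cdot\nabla\phi=0$. Then $\int w\phi\,dx$ is constant in time, so $w(t)=0$. Hence $(\theta,u,\nabla\pi)$ solves \eqref{eq:theta}, and $(\rho,u,\nabla\pi)$ solves \eqref{eq:sys}.

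In \eqref{eq:class}, only the continuity in $B^s_{\infty,r}$ remains to be checked. Let $f$ be $\rho-1$ or $u$, so that $f\in Y_\infty\cap C_T(L^2)$. By Bernstein's inequality, $S_nf\in C_T(B^s_{\infty,r})$ for every $n$. If $r<\infty$, then $\|f-S_nf\|_{\infty,s}\to0$, and $f\in\widetilde C_T(B^s_{\infty,r})$. If $r=\infty$, then $f$ is bounded in $B^s_{\infty,\infty}$ and continuous in $\mathcal S'$, hence weak-$*$ continuous. This proves existence.

\medbreak
Conversely, take any solution in the class \eqref{eq:class}. Then $G:=H-\nabla\pi$ belongs to $Y_1$ and, since $\dv u=0$, satisfies \eqref{eq:split}. So \eqref{eq:S1}--\eqref{eq:S3} hold with $(\bar\theta,\bar u)=(\theta,u)$. Two such solutions with the same data satisfy \eqref{eq:bounds} for some $A$, $M$ and $K$. On an interval $[0,T_1]$ whose length depends only on these bounds, \eqref{eq:contr} reads $D\le D/2$, so the two pairs $(\theta,u)$ agree there. The same bounds hold on every subinterval of $[0,T]$, and finitely many repetitions cover $[0,T]$. Finally, the momentum equation determines $\nabla\pi$. Theorem \ref{th:main} is proved. \qed

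{\small
\begin{thebibliography}{99}

\bibitem{A} T. Alazard, \emph{Low Mach number limit of the full Navier--Stokes equations}, Arch. Ration. Mech. Anal. 180 (2006), 1--73.

\bibitem{BCD} H. Bahouri, J.-Y. Chemin, R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Grundlehren Math. Wiss. 343, Springer, 2011.

\bibitem{BSV} H. Beir\~ao da Veiga, R. Serapioni, A. Valli, \emph{On the motion of non-homogeneous fluids in the presence of diffusion}, J. Math. Anal. Appl. 85 (1982), 179--191.

\bibitem{CMP} P.-\'E. Chaudru de Raynal, S. Menozzi, E. Priola, \emph{Schauder estimates for drifted fractional operators in the supercritical case}, arXiv:1902.02616.

\bibitem{CHN} K. Chen, R. Hu, Q.-H. Nguyen, \emph{Well-posedness for local and nonlocal quasilinear evolution equations in fluids and geometry}, arXiv:2407.05313.

\bibitem{D} R. Danchin, \emph{On the well-posedness of the incompressible density-dependent Euler equations in the $L^p$ framework}, J. Differential Equations 248 (2010), 2130--2170.

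\bibitem{DF} R. Danchin, F. Fanelli, \emph{The well-posedness issue for the density-dependent Euler equations in endpoint Besov spaces}, J. Math. Pures Appl. 96 (2011), 253--278.

\bibitem{DL} R. Danchin, X. Liao, \emph{On the well-posedness of the full low-Mach number limit system in general critical Besov spaces}, arXiv:1202.0016.

\bibitem{FL1} F. Fanelli, X. Liao, \emph{The well-posedness issue for an inviscid zero-Mach number system in general Besov spaces}, arXiv:1403.0960.

\bibitem{FL2} F. Fanelli, X. Liao, \emph{Analysis of an inviscid zero-Mach number system in endpoint Besov spaces for finite-energy initial data}, arXiv:1403.0964.

\bibitem{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd edition, Springer, 1983.

\bibitem{HWZ} Z. Hao, M. Wu, X. Zhang, \emph{Schauder's estimate for nonlocal kinetic equations and its applications}, arXiv:1903.09967.

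\bibitem{K} T. Kato, \emph{The Cauchy problem for quasi-linear symmetric hyperbolic systems}, Arch. Ration. Mech. Anal. 58 (1975), 181--205.

\bibitem{Kr} N. V. Krylov, \emph{Lectures on Elliptic and Parabolic Equations in Sobolev Spaces}, Grad. Stud. Math. 96, American Mathematical Society, 2008.

\end{thebibliography}
}

\end{document}
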